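\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\rprt}{\operatorname{\mathsf{Re}}}
\newcommand{\iprt}{\operatorname{\mathsf{Im}}}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\bdy}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Schwarz reflection and Denjoy-Wolff domains]{Schwarz reflection and the classification of planar Denjoy-Wolff domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kobayashi distance, Schwarz reflection, Busemann horosphere, Denjoy-Wolff property, H-limit, Condition~(M$\star$).}
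\subjclass[2020]{Primary: 30D05, 30D40; Secondary: 30F45, 32F45.}

\begin{abstract}
In this article, we give a short proof of a theorem of Rawat and Sarkar which characterizes, by means of Busemann horospheres and H-limits, the Denjoy-Wolff property of planar domains satisfying their Condition~(M$\star$). The same proof covers domains that satisfy the condition only outside a totally disconnected set.

The main observation is that, by Schwarz reflection, a disc attached to a planar domain has an approximate holomorphic left inverse defined on the whole domain. This one map both localizes the Kobayashi distance and produces self-maps whose orbits detect H-limits.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this article, we derive the classification of planar Denjoy-Wolff domains due to Rawat and Sarkar \cite{RS} from classical function theory.

Denjoy \cite{Denjoy} and Wolff \cite{Wolff} proved that the iterates of a fixed-point-free holomorphic self-map of the unit disc converge to a boundary point. Benini and Bracci \cite{BB} determined the simply connected domains in which this remains true. Rawat and Sarkar extended their criterion to domains of arbitrary connectivity to which sufficiently many discs can be attached.

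The proof in \cite{RS} develops an intrinsic version of the visibility property of Bharali and Zimmer \cite{BZ}, together with localization theorems for the Kobayashi distance and a local-global principle for visibility. It verifies a separation hypothesis by boundary uniqueness theorems, and it compares horospheres through quasi-geodesics and Gromov hyperbolicity. Much of that theory concerns domains in $\C^d$, and we do not reprove it. We show that the planar classification can be obtained without it. No result of \cite{RS} or \cite{BB} is assumed.

The idea is to view an attached disc as a map $\varphi$ from the right half plane $\K$ into the domain $\OM$, and to find a holomorphic map $F:\OM\to\K$ with $F(\varphi(w))=w+O(1/|w|)$ near $\infty$. The Schwarz-Pick lemma, applied to $\varphi$ and to $F$, then gives the Kobayashi distance $K_\OM$ along the disc up to a bounded error. Moreover, $z\mapsto\varphi(F(z)\pm i)$ are self-maps of $\OM$ whose orbits follow the two ends of a horocycle.

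Throughout, $\OM\subset\C$ is a hyperbolic domain. Further notations are collected in Section~\ref{Sec:Notations}.

\subsection{Attached discs and localization}

\begin{definition}[{\cite{RS}}]\label{Def:M}
The domain $\OM$ satisfies {\em Condition~(M$\star$)} at $x\in\bdy\OM$ if to each sequence $z_n\to x$ in $\OM$ one can associate a subsequence $(z_{n_k})$, an injective holomorphic map $\varphi:\D\to\OM$, and a hyperbolic half plane $U\subset\D$ whose arc on $\bdy\D$ has $1$ in its interior, so that
\begin{itemize}
\item[(a)] $z_{n_k}\in\varphi(U)$ and $\varphi^{-1}(z_{n_k})\to1$ (in particular, $x\in\bdy\varphi(\D)$);
\item[(b)] if $\zeta_n\in U$ and $|\zeta_n|\to1$, then $\operatorname{dist}(\varphi(\zeta_n),\bdy\OM)\to0$ or $|\varphi(\zeta_n)|\to\infty$.
\end{itemize}
\end{definition}

We call an injective holomorphic map $\varphi:\D\to\OM$ an {\em attached disc} if it satisfies (b) for some such $U$. A sequence $(z_n)$ {\em tends to the tip of $\varphi$} if it eventually lies in $\varphi(\D)$ and $\varphi^{-1}(z_n)\to1$.

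Unless stated otherwise, we use the coordinate $w=(1+\zeta)/(1-\zeta)$ and regard $\varphi$ as a map on $\K$, so that $\zeta=1$ becomes $w=\infty$. Put $\K_M:=\{w\in\K:|w|\geq M\}$. Then (b) implies that
\begin{equation}\label{Eq:proper}
\varphi:\K_M\to\OM\ \text{ is a proper map for all large } M.
\end{equation}

\begin{theorem}\label{Thm:Loc}
Let $\varphi:\K\to\OM$ be an attached disc. There exist $M_0>0$ and a holomorphic map $F:\OM\to\K$ such that $\varphi$ is proper on $\K_{M_0}$ and, for $u,w\in\K_{M_0}$, the map $g:=F\circ\varphi$ satisfies
\begin{equation}\label{Eq:g}
|g(w)-w|\leq\frac12,\qquad
\left|\frac{g(u)+\clos{g(w)}}{u+\bar w}-1\right|\leq\frac{M_0^2}{2|uw|}.
\end{equation}
Consequently, uniformly for $u,w\in\K_{M_0}$,
\begin{equation}\label{Eq:loc}
K_\OM(\varphi(u),\varphi(w))=\log\frac{|u+\bar w|}{\sqrt{\rprt u\,\rprt w}}+O(1).
\end{equation}
\end{theorem}

\subsection{Comparison of horospheres}

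To a point $o\in\OM$ and a sequence $(p_j)$ in $\OM$ we associate the function
\begin{equation}\label{Eq:b}
b(z):=\limsup_{j\to\infty}\,[K_\OM(z,p_j)-K_\OM(o,p_j)].
\end{equation}
If $\gamma$ is a geodesic ray, the choice $o=\gamma(0)$, $p_j=\gamma(j)$ gives the Busemann function $b_\gamma(z)=\lim_{t\to\infty}[K_\OM(z,\gamma(t))-t]$. The {\em Busemann horospheres} of $\gamma$ are the sets
\[
H_\OM(\gamma,R):=\{z\in\OM: b_\gamma(z)<\tfrac12\log R\},\qquad R>0.
\]
Allowing an arbitrary sequence in \eqref{Eq:b} lets us treat horospheres and orbits together.

\begin{theorem}\label{Thm:Horo}
Let $\varphi$ and $M_0$ be as in Theorem~\ref{Thm:Loc}, and let $b$ be as in \eqref{Eq:b}.
\begin{itemize}
\item[(i)] Let $(z_n)$ be a compactly divergent sequence with $\sup_n b(z_n)<\infty$. Then $(z_n)$ tends to the tip of $\varphi$ if and only if $(p_j)$ does.
\item[(ii)] If $(p_j)$ tends to the tip of $\varphi$, then $b(\varphi(w))=-\frac12\log\rprt w+O(1)$ uniformly for $w\in\K_{M_0}$.
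\end{itemize}
\end{theorem}

\subsection{The Denjoy-Wolff theorem}

\begin{definition}
The domain $\OM$ has the {\em Denjoy-Wolff property} if, for each holomorphic map $f:\OM\to\OM$, either all orbits of $f$ are relatively compact in $\OM$, or the iterates $f^n$ converge locally uniformly to a point of $\bdy_\infty\OM$.
\end{definition}

\begin{definition}
A map $\varphi:\D\to\C$ has {\em H-limit} $L\in\C_\infty$ at $\xi\in\bdy\D$ if $\varphi(\zeta)\to L$ as $\zeta\to\xi$ inside any fixed horodisc at $\xi$. For $\xi=1$ this says that, for every $a>0$, $\varphi(w)\to L$ as $w\to\infty$ with $\rprt w>a$.
\end{definition}

For comparison, we state the simply connected case.

\begin{result}[{Part of \cite[Theorem~3.1]{BB}}]\label{Res:BB}
For a simply connected domain $\OM\subsetneq\C$, the Denjoy-Wolff property is equivalent to each of the following: the closure in $\C_\infty$ of any Busemann horosphere contains exactly one point of $\bdy_\infty\OM$; the Riemann maps $\D\to\OM$ have H-limits at all points of $\bdy\D$.
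\end{result}

We say that a geodesic ray $\gamma$ is {\em directed at} an attached disc $\varphi$ if it is a locally uniform limit of geodesics joining $\gamma(0)$ to the terms of a sequence that tends to the tip of $\varphi$. By the Arzel\`a-Ascoli theorem, such a ray issues from every point of $\OM$. We can now state the main theorem.

\begin{theorem}[Rawat-Sarkar]\label{Thm:Main}
Let $S\subset\bdy\OM$ be empty or totally disconnected, and suppose that $\OM$ satisfies Condition~(M$\star$) at each point of $\bdy\OM\setminus S$. Let $\F$ be the family of all maps $\varphi$ that the condition supplies at these points. Then the following are equivalent:
\begin{enumerate}
\item $\OM$ has the Denjoy-Wolff property;
\item for each geodesic ray $\gamma$, the sets $\clos{H_\OM(\gamma,R)}\cap\bdy\OM$, $R>0$, are all empty or are all equal to one and the same singleton;
\item there is $z_0\in\OM$ such that, for each geodesic ray $\gamma$ issuing from $z_0$, the set $\clos{H_\OM(\gamma,R)}\cap\bdy\OM$ has at most one point for some $R>0$;
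\item each $\varphi\in\F$ has an H-limit, finite or infinite, at $1\in\bdy\D$;
\item for each $\varphi\in\F$, the alternative in $(2)$ holds for some ray directed at $\varphi$.
\end{enumerate}
\end{theorem}

The equivalence of $(1)$--$(4)$ for $S=\emptyset$ is \cite[Theorem~1.22]{RS}. The case of general $S$ contains \cite[Theorem~1.26]{RS}. Indeed, the third condition of that theorem asks for the alternative in $(2)$ along the limits of geodesics from a base point to the points $z_{n_k}$ of Definition~\ref{Def:M}, so it follows from $(2)$ and implies $(5)$.

Several ideas below come from earlier work. The plan of localizing the distance in order to compare horospheres, and the use of a Riemann map of a filled-in domain, are those of \cite{RS}. Testing H-limits on orbits that follow a horocycle is the method of \cite{BB}. Confining an orbit to a sublevel set of \eqref{Eq:b} by means of record times is an argument of Karlsson \cite{Karlsson}. Chandel and Mandal \cite{CM} also deduce Denjoy-Wolff theorems from horoballs and the intersection of their closures.

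\subsection{Notations}\label{Sec:Notations}
\begin{itemize}
\item $\D$ is the unit disc, $\K:=\{w:\rprt w>0\}$, and $\C_\infty$ is the Riemann sphere. Closure and boundary are written $\clos A$, $\bdy A$ in $\C$, and $\clos A^\infty$, $\bdy_\infty A$ in $\C_\infty$.
\item For $A\subset\OM$, we put $T(A):=\clos A^\infty\cap\bdy_\infty\OM$.
\item $K_\OM$ is the hyperbolic distance of curvature $-4$. Geodesics and geodesic rays are isometric embeddings of compact intervals and of $[0,\infty)$, respectively. Closed balls are compact, and any two points are joined by a geodesic.
\item A sequence in $\OM$ is {\em compactly divergent} if it eventually leaves each compact subset of $\OM$.
\item A {\em continuum} is a nonempty compact connected subset of $\C_\infty$. It is {\em non-degenerate} if it is not a point. We use two standard facts (see \cite[Chapters~I and~V]{Nadler}): a decreasing intersection of continua is a continuum, and a non-degenerate continuum has non-degenerate subcontinua in every neighbourhood of each of its points.
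\end{itemize}

\section{Localization of the Kobayashi distance}

\begin{proof}[Proof of Theorem~\ref{Thm:Loc}]
We begin in the disc coordinate. Let $I\subset\bdy\D$ be a small open arc around $1$, and put
\[
X:=\bigcap_{0<r<1}\clos{\{\varphi(s\xi): r<s<1,\ \xi\in I\}}^{\,\infty}.
\]
This is a continuum, and it is disjoint from $\OM$ by \eqref{Eq:proper}. It is non-degenerate. Otherwise, take a M\"obius map $m$ that vanishes on $X$ and has its pole at another point outside $\OM$. Then $m\circ\varphi$ tends to $0$ at every point of $I$, so it vanishes identically by the reflection principle and the identity theorem, which is absurd.

The component $G$ of $\C_\infty\setminus X$ containing $\OM$ is therefore simply connected and admits a Riemann map $F:G\to\D$. Let $g:=F\circ\varphi$. As $\zeta$ approaches a point of $I$, the point $\varphi(\zeta)$ approaches $X$, and so $|g(\zeta)|\to1$. By the reflection principle, $g$ extends holomorphically to a neighbourhood of $1$, with $g(1/\bar\zeta)=1/\clos{g(\zeta)}$. We have $g'(1)\neq0$, since otherwise $g$ would send some points of $\D$ near $1$ outside $\D$. After a rotation of $F$, we may assume that $g(1)=1$.

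Now pass to the half plane coordinate in both source and target. Then $F$ takes values in $\K$, the map $g$ has a simple pole at $\infty$, and $g(-\bar w)=-\clos{g(w)}$ near $\infty$. Write
\[
g(w)=\alpha w+\beta+h(1/w),
\]
with $h$ holomorphic near $0$ and $h(0)=0$. By the symmetry, $\alpha$ is real and $\beta$ is imaginary, and $\alpha>0$ because $g(\K)\subset\K$. Replacing $F$ by $(F-\beta)/\alpha$, we arrange that $\alpha=1$ and $\beta=0$. If $C$ is a Lipschitz constant for $h$ near $0$, then for large $|u|$ and $|w|$ we have $|g(w)-w|\leq C/|w|$ and, by the symmetry,
\[
\big|g(u)+\clos{g(w)}-(u+\bar w)\big|=|h(1/u)-h(-1/\bar w)|\leq C\,\frac{|u+\bar w|}{|uw|}.
\]
This proves \eqref{Eq:g} for all sufficiently large $M_0$.

Since $|u-w|\leq|u+\bar w|$ for $u,w\in\K$, we have
\[
K_\K(u,w)=\log\frac{|u+\bar w|+|u-w|}{2\sqrt{\rprt u\,\rprt w}}
=\log\frac{|u+\bar w|}{\sqrt{\rprt u\,\rprt w}}+O(1).
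\]
For $u,w\in\K_{M_0}$, the second inequality in \eqref{Eq:g}, together with its case $u=w$, shows that applying $g$ changes each of $|u+\bar w|$, $\rprt u$ and $\rprt w$ by a factor between $1/2$ and $3/2$. Hence \eqref{Eq:loc} follows from the Schwarz-Pick inequalities
\[
K_\K(g(u),g(w))\leq K_\OM(\varphi(u),\varphi(w))\leq K_\K(u,w).\qedhere
\]
\end{proof}

\section{Busemann horospheres}

\begin{proof}[Proof of Theorem~\ref{Thm:Horo}]
Taking $u=M_0$ in \eqref{Eq:loc} and using the triangle inequality, we get
\begin{equation}\label{Eq:base}
K_\OM(o,\varphi(w))=\log\frac{|w|}{\sqrt{\rprt w}}+O(1),\qquad w\in\K_{M_0}.
\end{equation}
If $p_j=\varphi(u_j)$ with $u_j\to\infty$, then for $w\in\K_{M_0}$ and large $j$,
\[
K_\OM(\varphi(w),p_j)-K_\OM(o,p_j)=\log\frac{|u_j+\bar w|}{|u_j|}-\frac12\log\rprt w+O(1).
\]
Letting $j\to\infty$ proves (ii).

For (i), put $V_M:=\varphi(\K_M)$ for $M\geq M_0$. A sequence tends to the tip of $\varphi$ precisely when it eventually lies in each $V_M$.
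\smallskip

\noindent{\bf Claim.} For each $M\geq M_0$ there is a constant $C_M$ such that
\[
K_\OM(z,z')\geq K_\OM(o,z)+K_\OM(o,z')-C_M\qquad\text{for } z\in\OM\setminus V_M,\ z'\in V_{2M}.
\]

\noindent{\itshape Proof of Claim.} The set $V_M$ is closed in $\OM$ by properness, and $\varphi$ is an open map. So a geodesic from $z$ to $z'$ passes through a point $q=\varphi(u)$ with $|u|=M$. Write $z'=\varphi(w)$. Then $|u+\bar w|\geq|w|/2$, and \eqref{Eq:loc} and \eqref{Eq:base} give
\[
K_\OM(q,z')-K_\OM(o,q)-K_\OM(o,z')=\log\frac{|u+\bar w|}{M|w|}+O(1)\geq-C_M.
\]
It remains to note that
\[
K_\OM(z,z')=K_\OM(z,q)+K_\OM(q,z')\geq K_\OM(o,z)-K_\OM(o,q)+K_\OM(q,z').\tag*{$\blacktriangleleft$}
\]

Suppose that $(p_j)$ tends to the tip. For every $M\geq M_0$, the Claim with $z'=p_j$ gives $b\geq K_\OM(o,\cdot)-C_M$ outside $V_M$. Since $b(z_n)$ is bounded above and $K_\OM(o,z_n)\to\infty$, we get $z_n\in V_M$ for large $n$. Thus $(z_n)$ tends to the tip.

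Suppose that $(p_j)$ does not tend to the tip. Then infinitely many $p_j$ lie outside some $V_M$, and the Claim with $z=p_j$ gives $b\geq K_\OM(o,\cdot)-C_M$ on $V_{2M}$. Hence $z_n\notin V_{2M}$ for large $n$, and $(z_n)$ does not tend to the tip.
\end{proof}

\section{Auxiliary results}

In this section, we show that horospheres and orbits accumulate on connected subsets of $\bdy_\infty\OM$. Attached discs play no role here. The first lemma is classical.

\begin{lemma}\label{Lem:bounded}
Let $z_n,z_n'\in\OM$. If $z_n\to x\in\bdy_\infty\OM$ and $K_\OM(z_n,z_n')$ is bounded, then $z_n'\to x$.
\end{lemma}

\begin{proof}
Choose covering maps $\pi_n:\D\to\OM$ with $\pi_n(0)=z_n$ and $\pi_n(r_n)=z_n'$, where $0\leq r_n\leq r<1$. They form a normal family by Montel's theorem. Every limit function takes at $0$ the value $x$, which the $\pi_n$ omit, so it is constant by Hurwitz's theorem. Hence $\pi_n\to x$ locally uniformly.
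\end{proof}

For simply connected domains, the independence of $R$ in the next lemma is proved in \cite{BB}.

\begin{lemma}\label{Lem:ray}
For a geodesic ray $\gamma$, the set $T_\gamma:=T(H_\OM(\gamma,R))$ does not depend on $R$ and is a continuum.
\end{lemma}

\begin{proof}
The quantity $K_\OM(z,\gamma(t))-t$ is non-increasing in $t$. Hence $H_\OM(\gamma,R)$ is the increasing union, over large $t$, of the open balls with centre $\gamma(t)$ and radius $t+\frac12\log R$. In particular, it is nonempty and connected.

Let $R'<R$. Moving along a geodesic towards the centre of such a ball, we see that each point of $H_\OM(\gamma,R)$ lies within distance $\frac12\log(R/R')$ of a point of $H_\OM(\gamma,R')$. So $T_\gamma$ is independent of $R$ by Lemma~\ref{Lem:bounded}.

Finally, $b_\gamma\geq-K_\OM(\gamma(0),\cdot)$, so a given compact subset of $\OM$ misses $H_\OM(\gamma,R)$ when $R$ is small. Therefore $T_\gamma=\bigcap_{R>0}\clos{H_\OM(\gamma,R)}^\infty$, which is a decreasing intersection of continua.
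\end{proof}

The first assertion of the next lemma is a case of a theorem of Ca{\l}ka \cite{Calka}, the second is well known, and the third is Karlsson's observation \cite{Karlsson}. We include the short standard proofs.

\begin{lemma}\label{Lem:orbit}
Let $f:\OM\to\OM$ be holomorphic, and suppose that the orbit $A:=\{f^n(o):n\geq0\}$ is not relatively compact in $\OM$. Then $(f^n(o))$ is compactly divergent, $T(A)$ is a continuum, and $b\leq0$ on $A$ for some function $b$ of the form \eqref{Eq:b}.
\end{lemma}

\begin{proof}
Put $z_n:=f^n(o)$. By the Schwarz-Pick lemma, $K_\OM(z_{n+k},z_{m+k})\leq K_\OM(z_n,z_m)$. In particular, the steps $K_\OM(z_n,z_{n+1})$ are bounded.

Suppose that $K_\OM(o,z_n)\leq L$ for infinitely many $n$, and let $N:=\{n:K_\OM(o,z_n)\leq L+1\}$. Cover $\{z_n:n\in N\}$ by finitely many balls of radius $1$ with centres $z_{m_1},\dots,z_{m_s}$, and choose $k_i\geq1$ with $K_\OM(o,z_{m_i+k_i})\leq L$. If $n\in N$ and $z_n$ lies in the $i$-th ball, then $n+k_i\in N$. Thus $N$ has bounded gaps, and so $A$ is bounded for $K_\OM$. This contradiction proves compact divergence.

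It follows that $T(A)$ is the set of subsequential limits of $(z_n)$ in $\C_\infty$. By Lemma~\ref{Lem:bounded}, the spherical distance from $z_n$ to $z_{n+1}$ tends to $0$, and so this set is connected.

Finally, choose $n_j\to\infty$ with $K_\OM(o,z_{n_j})=\max_{n\leq n_j}K_\OM(o,z_n)$, and put $p_j:=z_{n_j}$. Whenever $n_j\geq n$, we have $K_\OM(z_n,p_j)\leq K_\OM(o,z_{n_j-n})\leq K_\OM(o,p_j)$. Hence $b(z_n)\leq0$.
\end{proof}

\section{Denjoy-Wolff theorem for planar domains}

We need one more classical fact.

\begin{result}[{Lindel\"of; see \cite[\S5.64]{Titchmarsh}}]\label{Res:Lindelof}
Let $\psi$ be holomorphic and bounded on the closed half plane $\{\rprt w\geq a\}$, and suppose that $\psi(a+it)\to c_\pm$ as $t\to\pm\infty$. Then $c_+=c_-$, and $\psi(w)\to c_+$ as $w\to\infty$ in the half plane.
\end{result}

Indeed, $(\psi-c_+)(\psi-c_-)$ tends to $0$ at $\infty$ by the Poisson formula, so the cluster set of $\psi$ at $\infty$, which is connected, lies in $\{c_+,c_-\}$.

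\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Lemma~\ref{Lem:ray}, $\clos{H_\OM(\gamma,R)}\cap\bdy\OM=T_\gamma\setminus\{\infty\}$ for every $R>0$. A finite continuum is a point. Hence the requirements placed on a ray $\gamma$ in $(2)$ and in $(3)$ both say that $T_\gamma$ is a point. This gives $(2)\Rightarrow(3)$. It also gives $(3)\Rightarrow(5)$, since a ray directed at $\varphi$ issues from $z_0$.
\smallskip

$(5)\Rightarrow(4)$. Let $\varphi\in\F$. Take a ray $\gamma$ for which $T_\gamma$ is a point $L$, and which is the limit of geodesics $\gamma_j$ from $o$ to $p_j$, where $(p_j)$ tends to the tip of $\varphi$. For fixed $t$ and large $j$ we have $K_\OM(\gamma_j(t),p_j)-K_\OM(o,p_j)=-t$, so the function \eqref{Eq:b} satisfies $b(\gamma(t))=-t\leq0$. By Theorem~\ref{Thm:Horo}(i), the sequence $(\gamma(n))$ tends to the tip.

We may therefore apply Theorem~\ref{Thm:Horo}(ii) to $b_\gamma$. It shows that, for each $a>0$, the map $\varphi$ sends $\K_{M_0}\cap\{\rprt w>a\}$ into some $H_\OM(\gamma,R)$. By \eqref{Eq:proper}, all limit points of $\varphi(w)$ as $w\to\infty$ in this set lie in $\bdy_\infty\OM$, and hence in $T_\gamma$. Thus $\varphi$ has H-limit $L$.
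\smallskip

$(4)\Rightarrow(1)$ and $(2)$. Let $A$ be either a horosphere $H_\OM(\gamma,1)$ or an orbit that is not relatively compact. By Lemmas~\ref{Lem:ray} and~\ref{Lem:orbit}, $T(A)$ is a continuum, and $b\leq0$ on $A$ for a function $b$ of the form \eqref{Eq:b}. We show that $T(A)$ is a point.

If it is not, then it contains a non-degenerate continuum avoiding $\infty$, and hence a point $x\in\bdy\OM\setminus S$. By Condition~(M$\star$) at $x$, some sequence in $A$ tends to the tip of some $\varphi\in\F$. By Theorem~\ref{Thm:Horo}(i), so does $(p_j)$, and therefore so does {\em every} compactly divergent sequence in $A$. Such a sequence is thus eventually of the form $\varphi(w_n)$ with $w_n\to\infty$, and $\rprt w_n$ is bounded away from $0$ by Theorem~\ref{Thm:Horo}(ii). So it converges to the H-limit of $\varphi$. Hence $T(A)$ is a point, a contradiction.

For horospheres, this is $(2)$. For an orbit of $f$, it says that $f^n(o)$ converges to a point of $\bdy_\infty\OM$. Since $K_\OM(f^n(z),f^n(o))\leq K_\OM(z,o)$, Lemma~\ref{Lem:bounded} shows that $f^n$ converges to that point locally uniformly. This is $(1)$.
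\smallskip

$(1)\Rightarrow(4)$. Let $\varphi\in\F$, and let $F$, $g$, $M_0$ be as in Theorem~\ref{Thm:Loc}. Define a holomorphic self-map of $\OM$ by
\[
f(z):=\varphi(F(z)+i).
\]
Put $w_0:=1+iM_0$ and $w_{n+1}:=g(w_n)+i$, so that $f^n(\varphi(w_0))=\varphi(w_n)$. By induction, the first inequality in \eqref{Eq:g} gives
\[
\iprt w_n\geq M_0+\frac n2,\qquad \frac12\leq\iprt(w_{n+1}-w_n)\leq\frac32.
\]
The second inequality, with $u=w=w_n$, then gives
\[
\left|\frac{\rprt w_{n+1}}{\rprt w_n}-1\right|\leq\frac{M_0^2}{2(M_0+n/2)^2}.
\]
These bounds are summable and at most $1/2$, so $\rprt w_n$ has a finite positive limit.

By \eqref{Eq:proper}, the orbit $(\varphi(w_n))$ is compactly divergent. By $(1)$, it converges to some $x_+\in\bdy_\infty\OM$. Fix $a>0$. For $\iprt w_n\leq t\leq\iprt w_{n+1}$, the estimates above bound $K_\K(a+it,w_n)$, and hence $K_\OM(\varphi(a+it),\varphi(w_n))$, independently of $n$ and $t$. So Lemma~\ref{Lem:bounded} gives $\varphi(a+it)\to x_+$ as $t\to+\infty$. The same argument with $-i$ in place of $i$ shows that $\varphi(a+it)$ has a limit $x_-\in\bdy_\infty\OM$ as $t\to-\infty$.

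Since $\varphi$ is injective and open, $\psi:=1/(\varphi-\varphi(a/2))$ is holomorphic and bounded on $\{\rprt w\geq a\}$. By Result~\ref{Res:Lindelof}, $\varphi(w)\to x_+$ as $w\to\infty$ in this half plane. As $a>0$ was arbitrary, $\varphi$ has H-limit $x_+$.
\end{proof}

\begin{remark}
The proof uses only two properties of $\F$: its members are injective holomorphic maps satisfying \eqref{Eq:proper}, and each sequence converging to a point of $\bdy\OM\setminus S$ has a subsequence tending to the tip of a member. So it makes no difference whether $(4)$ is required of all attached discs or of one chosen disc for each sequence. For a simply connected domain one can take $\F$ to be the family of Riemann maps, which recovers Result~\ref{Res:BB}.
\end{remark}

\begin{remark}
In the definition of $f$, it matters that we return to $\OM$ through $\varphi$ and not through $F^{-1}$. The set $\K\setminus F(\OM)$ is bounded, so the translation $w\mapsto w+i$, which is the map used in \cite{BB}, sends $F(\OM)$ into itself only when $F(\OM)=\K$. The map constructed for the corresponding step in \cite{RS} reduces to such a translation in the Riemann coordinate of the filled-in domain, so that step appears to need a modification when $\OM$ is multiply connected. The map $f$ above provides one.
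\end{remark}

\end{document}
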